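\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\bt}{\mathbf t}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A necessary and sufficient condition for edge universality of covariance matrices with arbitrary loadings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
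\maketitle

\begin{abstract}
We study the largest eigenvalue of $\Q=TX(TX)^*$, where $T$ is a deterministic $M\times M_2$ matrix and $X$ is an $M_2\times N$ matrix with independent entries and i.i.d.\ columns. We assume that $M\asymp N$ and that $TT^*$ has a regular soft edge. The matrix $T^*T$ need not be diagonal and $M_2$ is unrestricted. The entries have $2+\delta$ moments, and their laws may depend on the row and on $N$. Put $\theta_j=(T^*T)_{jj}x_{j1}^2$. We prove that the Tracy-Widom law, centered at the edge given by the truncated variances, holds for every proportional subsample if and only if $N\sum_j\PP(\theta_j>u)\to0$ for all $u>0$ and $N^{2/3}\sum_j\E\min\{\theta_j^2,1\}\to0$. For a single sample size, our necessary condition and our sufficient condition differ only in one boundary case. For a fixed entry law and about $N^\beta$ columns of $T$ of comparable lengths, the exact condition is $t^{2+2/\beta}\PP(|\sqrt Nx_{11}|\ge t)\to0$. The criterion of Ding and Yang is the case $\beta=1$ with $T^*T$ diagonal.
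\end{abstract}

\section{Introduction}

A standard model of high dimensional statistics writes each observation as a linear image of independent factors, which may be far more numerous than the observed variables \cite{BS}. The sample covariance matrix is then $\Q=TX(TX)^*$, with an $M\times M_2$ loading matrix $T$ and an $M_2\times N$ matrix $X=(N^{-1/2}q_{j\mu})$ of standardized factors. Tests based on the largest eigenvalue $\lambda_1$ of $\Q$ are calibrated with the Tracy-Widom law, so one would like to know exactly when this law is valid.

For Gaussian entries and $M\asymp N$, the Tracy-Widom limit was obtained in \cite{J,EK,LS}. Universality under high moment assumptions was proved in \cite{PY} for $T=I$, in \cite{BPZ,LS} for diagonal $T$, and in \cite{KY} for general $T$ with $M_2\asymp N$. Following the work of Lee and Yin on Wigner matrices \cite{LY}, Ding and Yang \cite{DY} showed that for a fixed entry law and diagonal $T^*T$, edge universality is equivalent to
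\begin{equation}\label{eq:DY}
\lim_{t\to\infty}t^4\,\PP(|q_{11}|\ge t)=0.
\end{equation}
Yang \cite{Y} proved that \eqref{eq:DY} suffices for a square non-diagonal $T$, and that it is necessary if $T^{-1}$ is bounded; see \cite{WQ} for further progress on separable models. Chen and Lyu \cite{CL} and Ma, Fan and Misiakiewicz \cite{MFM} recently replaced the linear structure by concentration of quadratic forms. Ma, Yu and Zhou \cite{MYZ} allowed, in addition, fluctuating norms. They found that the usual centering fails once the variance of the normalized squared norm reaches $N^{-2/3}$. These concentration hypotheses must hold with probability $1-N^{-D}$ for every $D$, which is false for power law tails when $M_2$ is polynomial in $N$.

Here we remove the restrictions on $T^*T$ and $M_2$, and we let the entry laws depend on the row and on $N$. The relevant variables are $\theta_j=(T^*T)_{jj}x_{j1}^2$. One form of our result reads as follows.

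\vspace{5pt}
\emph{Suppose that $TT^*$ has a regular soft edge and that the $q_{j\mu}$ have bounded moments of order $2+\delta$. Then the Tracy-Widom law holds for the first $\lfloor\rho N\rfloor$ observations, for every $\rho\in(0,1]$, if and only if}
\begin{align}
N\sum_j\PP(\theta_j>u)&\to0\quad\text{for all }u>0,\label{eq:A}\\
N^{2/3}\sum_j\E\min\{\theta_j^2,1\}&\to0.\label{eq:B}
\end{align}

As in the classical limit theorems for triangular arrays, the centering is computed from truncated variances. The precise statement is Theorem \ref{thm:all}. It follows from Theorem \ref{thm:main}, which treats a single sample size. There \eqref{eq:B} remains necessary, while \eqref{eq:A} relaxes to a norm bound with a sharp constant. For a fixed law, Theorem \ref{thm:iid} shows that \eqref{eq:DY} suffices for every $T$, but is not necessary when $T$ is wide. If $T$ has about $N^\beta$ columns of comparable lengths, the exponent $4$ becomes $2+2/\beta$.

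The proofs in \cite{LY,DY} match four moments and treat the large entries as a perturbation of very small rank. Under \eqref{eq:B} the truncated fourth moments can be almost $N^{1/3}$, and we proceed differently. We condition on the columns that contain a large entry and absorb them into $T$. This step is exact, and it is available because $T$ is arbitrary. A martingale argument determines how far it moves the edge. We then compare the remaining columns with Gaussian columns whose covariance is corrected by the fourth moments. Both steps move the edge to the right, and this gives the necessity of \eqref{eq:B}.

Several ingredients come from earlier work. Splitting entries with Bernoulli variables is taken from \cite{LY,DY}, and column-by-column Green function comparison from \cite{PY}. The fourth moment shift of the edge was found for sparse matrices with $T=I$ in \cite{HLS}. Our local law uses a discrete version of the method of characteristics \cite{SW,MM}, in which rank one terms are added one at a time as in \cite{BSS,SV}.

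Section \ref{sec:main} states the results and Section \ref{sec:tools} collects the tools. The main results are proved in Section \ref{sec:proof}. Section \ref{sec:heavy} deals with the columns containing large entries, and Section \ref{sec:comp} contains the comparison. The local law is proved in Appendix \ref{sec:app}.

\begin{rem}
We treat real entries and the largest eigenvalue. At a single sample size, Theorem \ref{thm:main} does not decide the boundary case in which \eqref{eq:B} holds and the norm bound is asymptotically an equality. Theorems \ref{thm:all} and \ref{thm:iid} have no such gap.
\end{rem}

\noindent{\bf Conventions.} Limits are taken as $N\to\infty$. The letters $c,C$ denote positive constants independent of $N$, and $a\asymp b$ means $cb\le a\le Cb$. An event holds a.a.s.\ if its probability tends to one. We write $\av L=N^{-1}\Tr L$, and $\|\cdot\|$, $\|\cdot\|_{HS}$, $\|\cdot\|_{tr}$ for the operator, Hilbert-Schmidt and trace norms. Symmetric matrices are ordered as quadratic forms, and scalars stand for multiples of the identity.

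\section{Definitions and Main Result}\label{sec:main}

\subsection{Sample covariance matrices with arbitrary loadings}

Let $T$ be a real $M\times M_2$ matrix. If $M>M_2$, one may first replace $T$ by $(T^*T)^{1/2}$. We discard the zero columns of $T$ and put
\[
\Sigma=TT^*,\qquad \ell_j=(T^*T)_{jj},\qquad \bt_j=\ell_j^{-1/2}Te_j,\qquad \theta_{j\mu}=\ell_jx_{j\mu}^2,\qquad\theta_j=\theta_{j1}.
\]

\begin{assm}\label{as:X}
The entries $x_{j\mu}=N^{-1/2}q_{j\mu}$ are real and independent. The law of $q_{j\mu}$ may depend on $j$ and $N$, but not on $\mu$. For some fixed $\delta\in(0,2]$,
\[
\E q_{j\mu}=0,\qquad \E q_{j\mu}^2=1,\qquad \E|q_{j\mu}|^{2+\delta}\le C.
\]
\end{assm}

We define the truncated covariance matrix, the large part of $TX$, and the sum in \eqref{eq:B} by
\begin{gather*}
\Sigma^\circ=T\diag\big(\E[q_{j1}^2;\theta_j\le\log N]\big)T^*,\qquad
B=T\big(x_{j\mu}\mathbf 1(\theta_{j\mu}>(\log N)^{-3})\big)_{j,\mu},\\
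\Delta=\sum_j\E\min\{\theta_j^2,1\}.
\end{gather*}

\subsection{Deformed Marchenko-Pastur law}

For an $M\times M$ matrix $\Sigma\ge0$ and a sample size $N$, the function
\[
\phi(u)=u^{-1}+\av{\Sigma(1-u\Sigma)^{-1}},\qquad 0<u<\|\Sigma\|^{-1},
\]
is strictly convex. Let $s$ be its minimizer, and set
\[
\lambda_r=\phi(s),\qquad\gamma=(\phi''(s)/2)^{-1/3},\qquad\Pi=(1-s\Sigma)^{-1}.
\]
Then $\lambda_r$ is the rightmost edge of the deformed Marchenko-Pastur law. In the notation of \cite{DY}, $s=-m_{2c}(\lambda_r)$ and $\gamma=\gamma_0$.

\begin{assm}\label{as:T}
The pair $(\Sigma,N)$ is \emph{regular}: for some constant $\tau>0$,
\[
\tau\le M/N\le\tau^{-1},\qquad\|\Sigma\|\le\tau^{-1},\qquad\av\Sigma\ge\tau,\qquad s\|\Sigma\|\le1-\tau.
\]
\end{assm}

These conditions hold under the assumptions of \cite{DY}. They imply $s\asymp\gamma\asymp\lambda_r\asymp1$ and $1\le\Pi\le\tau^{-1}$. Let $\lambda_r^\circ$ be the edge of $(\Sigma^\circ,N)$. By Lemma \ref{lem:edge} below,
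\begin{equation}\label{eq:center}
\lambda_r-\lambda_r^\circ\asymp\sum_j\E[\theta_j;\theta_j>\log N].
\end{equation}

\subsection{Main result}

Let $F_1$ be the type-1 Tracy-Widom distribution function. We say that the Tracy-Widom law holds if
\begin{equation}\label{eq:TW}
\PP\big(\gamma N^{2/3}(\lambda_1-\lambda_r^\circ)\le x\big)\to F_1(x)\quad\text{for all }x\in\mathbb R.
\end{equation}
One may write $\lambda_r$ for $\lambda_r^\circ$ here when the sum in \eqref{eq:center} is $o(N^{-2/3})$.

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:X} and \ref{as:T} hold.
\begin{itemize}
\item {\bf Sufficient condition}: If $\Delta=o(N^{-2/3})$, and $s\|\Sigma+BB^*\|\le1-c$ a.a.s.\ for some $c>0$, then \eqref{eq:TW} holds.
\item {\bf Necessary condition}: If \eqref{eq:TW} holds, then $\Delta=o(N^{-2/3})$, and $s\|\Sigma+BB^*\|\le1+c$ a.a.s.\ for every $c>0$.
\end{itemize}
\end{thm}

For $\rho\in(0,1]$, the \emph{$\rho$-subsample} is the model built from the same $T$ and the $q_{j\mu}$ with $\mu\le\lfloor\rho N\rfloor$. All its parameters are computed with $\lfloor\rho N\rfloor$ in place of $N$.

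\begin{thm}\label{thm:all}
Let Assumptions \ref{as:X} and \ref{as:T} hold. The Tracy-Widom law holds for the $\rho$-subsample for every $\rho\in(0,1]$ if and only if \eqref{eq:A} and \eqref{eq:B} hold.
\end{thm}

For a fixed law, the next result uses the usual centering and assumes only two moments.

\begin{thm}\label{thm:iid}
Let Assumption \ref{as:T} hold, and let the $q_{j\mu}$ be independent copies of a fixed variable $q$ with mean zero and variance one. Consider the statement
\begin{equation}\label{eq:TW2}
\PP\big(\gamma N^{2/3}(\lambda_1-\lambda_r)\le x\big)\to F_1(x)\quad\text{for all }x\in\mathbb R.
\end{equation}
\begin{itemize}
\item[(a)] Let $\beta\ge1$ and $\max_j\ell_j\le CN^{1-\beta}$. Then \eqref{eq:TW2} holds if
\begin{equation}\label{eq:beta}
\lim_{t\to\infty}t^{2+2/\beta}\,\PP(|q|\ge t)=0.
\end{equation}
If also $\sum_j\ell_j^2\ge cN^{2-\beta}$ and \eqref{eq:beta} fails, then $\limsup\PP(\lambda_1\ge x)>0$ for every fixed $x$.
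\item[(b)] Let $t\mapsto\PP(|q|>t)$ be regularly varying with index $-\alpha<-2$. Then, with no further condition on $T$, \eqref{eq:TW2} holds if and only if $N\sum_j\PP(\ell_jq^2>N)\to0$.
\end{itemize}
\end{thm}

\begin{rem}
We always have $\ell_j\le\|\Sigma\|$. If $T$ has $O(N)$ nonzero columns, then $\sum_j\ell_j^2\ge cN$ by the Cauchy-Schwarz inequality. This is so when $T^*T$ is diagonal, hence (a) with $\beta=1$ contains the main theorem of \cite{DY}. If $\PP(|q|>t)=(c+o(1))t^{-\alpha}$, the condition in (b) reads $\sum_j\ell_j^{\alpha/2}=o(N^{\alpha/2-1})$.
\end{rem}

\begin{rem}
Let $T=I$, so that $s^{-1}=1+\sqrt{M/N}$, and let the entries be bounded apart from one symmetric pair of atoms. Atoms at $\pm\sqrt N/\log N$ of mass $N^{-3/2}$ satisfy \eqref{eq:A} but not \eqref{eq:B}, so \eqref{eq:TW} fails. Atoms at $\pm\sqrt{aN}$ of mass $N^{-2}$, with fixed $0<a<\liminf\sqrt{M/N}$, violate \eqref{eq:A}. Yet \eqref{eq:TW} holds for them by Theorem \ref{thm:main}. Thus \eqref{eq:A}, the direct analogue of \eqref{eq:DY}, is neither sufficient nor necessary at a single sample size.
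\end{rem}

\section{Basic notations and tools}\label{sec:tools}

\subsection{Notations}

For deterministic $a>0$, we write $U\prec a$ if $(\E|U|^m)^{1/m}\le C_{m,\varepsilon}N^\varepsilon a$ for all $m\ge1$ and $\varepsilon>0$, uniformly in all parameters. This relation is preserved by products, conditional expectations and maxima of polynomially many terms. By Minkowski's inequality, it is also preserved by sums with deterministic weights, \emph{however many terms they have}. It implies $|U|\le N^\varepsilon a$ with probability $1-O(N^{-D})$ for all $D$. The converse holds if $a\ge N^{-C}$ and $U\prec N^C$.

The letter $w$ denotes a deterministic real unit vector. For a complex symmetric matrix $L$ we write $L_{ww}=w^\top Lw$ and $L_{jk}=\bt_j^\top L\bt_k$. Bounds on $L_{ww}$ that are uniform in $w$ extend to $L_{jk}$ by polarization. We shall consider random vectors
\begin{equation}\label{eq:y}
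y=\mathbf m+\sum_j\xi_j\bt_j,\qquad \E yy^\top\le C\Sigma/N,
\end{equation}
where $\mathbf m$ is deterministic, the $\bt_j$ are any real unit vectors, and the $\xi_j$ are independent and centered. Put $v_j=\E\xi_j^2$, $\kappa_j=\E\xi_j^4$ and $\kappa=\sum_j\kappa_j$. For $a\in\mathbb C^M$,
\begin{equation}\label{eq:frame}
|\mathbf m^\top a|^2+\sum_jv_j|\bt_j^\top a|^2\le\frac CN\|\Sigma^{1/2}a\|^2,\qquad v_j+\|\mathbf m\|^2\le\frac CN,\qquad\sum_jv_j\le C.
\end{equation}
With $\E_y$ denoting expectation over $y$, we have $y^\top Ly-\E_yy^\top Ly=\mathsf l_L+\mathsf d_L+\mathsf o_L$, where
\[
\mathsf l_L=2\sum_j\xi_j\,\mathbf m^\top L\bt_j,\qquad\mathsf d_L=\sum_j(\xi_j^2-v_j)L_{jj},\qquad\mathsf o_L=\sum_{j\ne k}\xi_j\xi_kL_{jk}.
\]
The terms $\mathsf o$ are uncorrelated with the terms $\mathsf l$ and $\mathsf d$.

\begin{defn}
Let $N^{-1/3}\le\psi\le N^{-c}$. The vector \eqref{eq:y} is \emph{$\psi$-light} if $\xi_j^2\le\psi$ for all $j$ and $\kappa\le\psi^2$.
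\end{defn}

\subsection{Main tools}

The only input from the local theory of random matrices is the following known result. For (i) see \cite{LS} and \cite[Corollary 3.19]{KY}. Part (ii) follows from eigenvalue rigidity and the square root decay of the density; see \cite{KY} or \cite[Section 3]{DY}.

\begin{lem}[Gaussian case]\label{lem:gauss}
Let $(\Sigma,N)$ be regular and $\Q=\sum_{\mu\le N}y_\mu y_\mu^\top$ with independent $y_\mu\sim\mathcal N(0,\Sigma/N)$. Then (i) \eqref{eq:TW2} holds, and (ii) if $N^{-2/3+c}\le t\le N^{-c}$, then a.a.s.\ at least $c'Nt^{3/2}$ eigenvalues exceed $\lambda_r-t$.
\end{lem}

\begin{lem}\label{lem:edge}
Let $(\Sigma,N)$ be regular. Suppose that $\Sigma'\ge0$, $s\|\Sigma'\|\le1-c$ and $d:=(\|\Sigma'-\Sigma\|_{tr}+|N'-N|)/N\to0$. Then $(\Sigma',N')$ is regular, and its parameters $s',\gamma',\lambda_r'$ differ from $s,\gamma,\lambda_r$ by $O(d)$. If $N'=N$ and $\Sigma'\ge\Sigma$, then $\lambda_r'-\lambda_r\asymp\av{\Sigma'-\Sigma}$.
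\end{lem}
\begin{proof}
The ordered eigenvalues satisfy $\sum_i|\sigma_i'-\sigma_i|\le\|\Sigma'-\Sigma\|_{tr}$. So the two functions $\phi$ differ by $O(d)$ on a complex disc of fixed radius about $s$. The first claim follows since $\phi''(s)\asymp1$. For the lower bound in the second, note that $\sigma\mapsto\sigma/(1-u\sigma)$ has derivative at least one.
\end{proof}

\begin{lem}[Quadratic forms]\label{lem:quad}
Let $y$ be as in \eqref{eq:y}.
\begin{itemize}
\item[(i)] If $|\xi_j|\le C$ and $L$ is deterministic with $\|L\|\le1$, then $\E|\mathsf l_L+\mathsf o_L|^2\le C/N$, and $\E|y^\top Ly-\E y^\top Ly|^m\le C_m(\kappa+N^{-1})$ for $m\ge2$.
\item[(ii)] Let $y$ be $\psi$-light or centered Gaussian. Let $L$ be independent of $y$, with $L_{ww}\prec\mathfrak a$ and $\|\Sigma^{1/2}Lw\|\prec\mathfrak b$. Then
\begin{gather*}
\mathsf d_L\prec\psi\mathfrak a,\qquad|\mathsf l_L|+|\mathsf o_L|\prec\psi\mathfrak a+\mathfrak b/\sqrt N,\qquad w^\top Ly\prec\psi^{1/2}\mathfrak a+\mathfrak b/\sqrt N,\\
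\E_y|\mathsf o_L|^2\prec\mathfrak b^2/N,\qquad\E_y|\mathsf l_L|^2\prec\mathfrak b^2/N^2.
\end{gather*}
\end{itemize}
\end{lem}
\begin{proof}
The second moments are computed directly, using \eqref{eq:frame}. For $m\ge4$, apply Rosenthal's inequality to $\mathsf l_L$, $\mathsf d_L$ and $w^\top L(y-\mathbf m)$. For $\mathsf o_L$ use its bilinear version \cite{GLZ}: $\E_y|\mathsf o_L|^m$ is at most $C_m$ times
\[
\Big(\sum_{j,k}v_jv_k|L_{jk}|^2\Big)^{m/2}+\sum_j\E|\xi_j|^m\Big(\sum_kv_k|L_{jk}|^2\Big)^{m/2}+\sum_{j,k}\E|\xi_j|^m\E|\xi_k|^m|L_{jk}|^m.
\]
Bound the sums weighted by $v_k$ with \eqref{eq:frame}. In (i) we have $\sum_j\E|\xi_j|^m\le C_m\kappa$ and $\kappa\le C$. In (ii) we have $\sum_j\E|\xi_j|^m\le C_m\psi^{m/2}$; in the Gaussian case this uses $\psi\ge N^{-1/3}$. Taking the expectation over $L$ finishes the proof.
\end{proof}

Assumptions \ref{as:X} and \ref{as:T} give
\begin{equation}\label{eq:tail}
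\Delta\le\sum_j\E\theta_j^{1+\delta/2}\le CN^{-\delta/2},\qquad\max_j\E[q_{j1}^2;\theta_j>N^{-1/3}]\le CN^{-\delta/3}.
\end{equation}

\begin{lem}[Large entries]\label{lem:large}
(i) Let $b=\sum_j\beta_j\bt_j$ with independent $\beta_j$ and $\max_j\E\beta_j^2\to0$. Fix $u>0$. If a matrix whose columns are $N$ independent copies of $b$ has norm at most $u$ a.a.s., then $N\sum_j\PP(|\beta_j|>3u)\to0$.

(ii) Under Assumptions \ref{as:X} and \ref{as:T}, for every $u>0$ there is $u'>0$ such that a.a.s.\ the columns of $B$ of length at most $u'$ form a matrix of norm at most $u$. Moreover, \eqref{eq:A} implies $\|B\|\to0$ in probability.
\end{lem}
\begin{proof}
(i) We have $\PP(\|b\|>u)=o(1/N)$. For an independent copy $b'$, L\'evy's inequality gives
\[
\PP\big(\max_j|\beta_j-\beta_j'|>2u\big)\le2\PP(\|b-b'\|>2u)=o(1/N).
\]
By independence, $\sum_j\PP(|\beta_j-\beta_j'|>2u)=o(1/N)$. Now use $\PP(|\beta_j'|\le u)\ge1/2$.

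(ii) By \eqref{eq:tail}, $\sum_j\PP(\theta_j>(\log N)^{-3})\le N^{-c}$. Bounding the covariance and the mean of a column $b$ of $B$ separately, we get $N\|\E bb^\top\|\le N^{-c}$. The matrix Chernoff inequality \cite{Tr} states that independent $M\times M$ matrices $0\le W_\mu\le R$ with $\|\sum\E W_\mu\|\le a$ satisfy $\PP(\|\sum W_\mu\|\ge t)\le M(ea/t)^{t/R}$. So the first claim fails with probability at most $M(eN^{-c}/u^2)^{u^2/u'^2}$, which tends to zero for small $u'$. Next, a column of $B$ involves $k$ or more entries with probability at most $N^{-ck}$. Hence a.a.s.\ all columns involve boundedly many entries. Under \eqref{eq:A}, the largest column length therefore tends to zero in probability.
\end{proof}

For the next two results, let $(\Sigma,N)$ be regular and let $y$ be $\psi$-light with $\E yy^\top=\Sigma/N$. Define
\begin{equation}\label{eq:defA}
A=N\sum_j\kappa_j\omega_j\bt_j\bt_j^\top,\qquad\omega_j=s\Pi_{jj}\asymp1.
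\end{equation}
Then $0\le A\le C\psi\Sigma$ and $\av A\asymp\kappa$. Let $y'\sim\mathcal N(0,(\Sigma+A)/N)$, and let $\lambda_*$ be the edge of $(\Sigma+A,N)$. By Lemma \ref{lem:edge},
\begin{equation}\label{eq:lstar}
\lambda_*-\lambda_r\asymp\kappa.
\end{equation}

\begin{lem}[Local law]\label{lem:local}
Let $G=(\sum_\mu y_\mu y_\mu^\top-E-i\eta)^{-1}$, where the sum has $N$ or $N-1$ independent terms and each $y_\mu$ is a copy of $y$ or of $y'$. Suppose that $N^c\psi\le\chi\le N^{-c}$ for some $c>0$, that $|E-\lambda_r|\le\chi^2$, and that $0<\eta\le\chi^2$. Then, with $\Psi=\chi^3/\eta$,
\[
\Im G_{ww}\prec\Psi,\qquad G_{ww}+\lambda_r^{-1}\Pi_{ww}\prec\psi^{1/3}+\Psi,\qquad1+\av{\Sigma G}-(s\lambda_r)^{-1}\prec\Psi.
\]
\end{lem}

\begin{thm}[Edge universality: light columns]\label{thm:light}
There is an absolute constant $\epsilon\in(0,1)$ with the following property. Let $\lambda_1$ be the largest eigenvalue of $\sum_{\mu\le N}y_\mu y_\mu^\top$, where the $y_\mu$ are independent copies of $y$.
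\begin{itemize}
\item[(a)] If $\psi^{2+\epsilon/2}\le N^{-2/3}$, then $\sup_E|\PP(\lambda_1\le E)-F_1(\gamma N^{2/3}(E-\lambda_*))|\to0$.
\item[(b)] If $\psi^{2+\epsilon/2}>N^{-2/3}$, then $\PP(\lambda_1\le\lambda_*-2\psi^{2+\epsilon/4})\to0$.
\end{itemize}
\end{thm}

Both results hold along every sequence of models with given constants. They are therefore uniform over such models, and may be applied conditionally.

\section{Proof of the main result}\label{sec:proof}

We begin with a reduction common to both parts of Theorem \ref{thm:main}. Apply Lemma \ref{lem:large}(i) to $TX$ in the necessary part, and to $B$ in the sufficient part. In both cases there is a constant $K\ge1$ with
\begin{equation}\label{eq:K}
N\sum_j\PP(\theta_j>K)\to0.
\end{equation}
Hence a.a.s.\ $TX$ equals the matrix $Y$ with columns
\[
y_\mu=\sum_j\xi_{j\mu}\bt_j,\qquad\xi_{j\mu}=\ell_j^{1/2}x_{j\mu}\mathbf 1(\theta_{j\mu}\le K).
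\]
These $\xi_{j\mu}$ are not centered. Since $|\E[q_{j1};\theta_j\le K]|^2\le\PP(\theta_j>K)$, we have
\[
\|N\E y_1y_1^\top-\Sigma^\circ\|_{tr}\le CN\log N\sum_j\PP(\theta_j>K)=o(\log N).
\]
By \eqref{eq:tail}, both matrices are within $N^{-c}$ of $TT^*$ in operator norm. So by Lemma \ref{lem:edge}, the edge of $N\E y_1y_1^\top$ is $\lambda_r^\circ+o(N^{-2/3})$, and its parameters $s,\gamma$ differ from the original ones by $o(1)$. \emph{In the proof of Theorem \ref{thm:main}, including Section \ref{sec:heavy}, we therefore take $\Q=YY^\top$ and $\Sigma=N\E y_1y_1^\top$, and $s,\gamma,\lambda_r,\Pi$ refer to this $\Sigma$.}

With $\epsilon$ from Theorem \ref{thm:light}, put
\[
\Delta_*=\Delta+N^{-2/3},\qquad\theta_0=\Delta_*^{1/2-\epsilon/20}.
\]
Then $N^{-1/3}\le\theta_0\le N^{-c}$ and $\theta_0^{2+\epsilon/4}=o(\Delta_*)$. Define
\[
\nu_{j\mu}=\xi_{j\mu}^2\mathbf 1(\xi_{j\mu}^2>\theta_0),\qquad Z_\mu=\sum_j\nu_{j\mu}^2,\qquad h_\mu=\mathbf 1(Z_\mu>0),
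\]
and let $\Delta_1=\sum_j\E[\xi_{j1}^4;\xi_{j1}^2\le\theta_0]$ and $\Delta_2=\E Z_1$. By \eqref{eq:K}, $\Delta-o(1/N)\le\Delta_1+\Delta_2\le K^2\Delta$.

We call a column \emph{heavy} if $h_\mu=1$, and \emph{light} otherwise. Let $S$ be the set of heavy columns and $n=N-|S|$. A subscript $S$ restricts a matrix to these columns. Note that $B$ vanishes outside $S$, a.a.s. We have
\begin{equation}\label{eq:p}
p:=\PP(h_1=1)\le\sum_j\PP(\theta_j>\theta_0)\le\Delta/\theta_0^2\le N^{-c}.
\end{equation}
A column has $k$ or more nonzero $\nu_{j\mu}$ with probability at most $N^{-ck}$. So for some constants $c,C_0$, a.a.s.
\begin{equation}\label{eq:S}
|S|\le N^{1-c},\qquad\text{each column has at most }C_0/K^2\text{ nonzero }\nu_{j\mu},\qquad\max_\mu Z_\mu\le C_0.
\end{equation}

Let $\mathcal H$ be generated by all the $h_\mu$ and $h_\mu\xi_{j\mu}$. Given $\mathcal H$, the light columns are i.i.d., and their coefficients $\xi_{j\mu}$ remain independent. After centering these coefficients, they are $C\theta_0$-light vectors with $c\Delta_1-C/N\le\kappa\le C\Delta_1$. Put
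\[
\Sigma_0=N\E[y_1y_1^\top\mid h_1=0],\qquad\Sigma_1=N\E[h_1y_1y_1^\top]=\Sigma-(1-p)\Sigma_0.
\]
By \eqref{eq:tail} and \eqref{eq:p}, $\|\Sigma_0-\Sigma\|+\|\Sigma_1\|\le N^{-c}$.

We now absorb the heavy columns. For $E>0$ and $\vartheta\in[0,1]$, let
\[
D=1-\sum_{\mu\in S}\frac{y_\mu y_\mu^\top}{E+\vartheta Z_\mu},\qquad\Q_0=\sum_{\mu\notin S}y_\mu y_\mu^\top.
\]
If $D>0$, then
\begin{equation}\label{eq:absorb}
\lambda_1(\Q)\le E\ \Longrightarrow\ \lambda_1(D^{-1/2}\Q_0D^{-1/2})\le E,\quad\text{with equivalence if }\vartheta=0.
\end{equation}
Given $\mathcal H$, the matrix on the right is a sample covariance matrix with $n$ columns and population $\tilde\Sigma=\frac nND^{-1/2}\Sigma_0D^{-1/2}$. The next two lemmas are proved in Section \ref{sec:heavy}.

\begin{lem}\label{lem:gram}
We have $\big\|Y_S^\top\Pi Y_S-(\lambda_r-s^{-1})-B_S^\top\Pi B_S\big\|=o_P(1)(1+\|B\|)$.
\end{lem}

\begin{lem}\label{lem:shift}
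There is a constant $\vartheta_0\in(0,1]$ with the following property. Let $\vartheta\in\{0,\vartheta_0\}$ and $E=\lambda_r+O(\Delta_*)$. Suppose that $D-s\Sigma\ge c_1$ a.a.s.\ for some constant $c_1>0$. Then a.a.s.\ $(\tilde\Sigma,n)$ is regular with $\tilde\gamma=\gamma+o(1)$, and its edge satisfies
\[
c\Delta_2-o_P(\Delta_*)\le\tilde\lambda_r-\lambda_r\le C\Delta+o_P(\Delta_*).
\]
\end{lem}

The hypothesis on $D$ holds as soon as, for some $c>0$,
\begin{equation}\label{eq:crit}
B_S^\top\Pi B_S\le s^{-1}-c+\vartheta\diag(Z_\mu)_{\mu\in S}\quad\text{a.a.s.}
\end{equation}
Indeed, Lemma \ref{lem:gram} and \eqref{eq:S} then give $Y_S^\top\Pi Y_S\le(1-c')\diag(E+\vartheta Z_\mu)$. This means $1-D\le(1-c')\Pi^{-1}$, so that $D-s\Sigma\ge c'\Pi^{-1}$.

Under \eqref{eq:crit} we have $c_1\le D\le1$ a.a.s. So Theorem \ref{thm:light} applies conditionally to the columns $D^{-1/2}y_\mu$, $\mu\notin S$, with $\psi=C\theta_0$. By \eqref{eq:lstar} and Lemma \ref{lem:shift}, the corresponding $\lambda_*$ satisfies
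\begin{equation}\label{eq:total}
c\Delta-o_P(\Delta_*)\le\lambda_*-\lambda_r\le C\Delta+o_P(\Delta_*),\qquad\text{while}\quad\psi^{2+\epsilon/4}=o(\Delta_*).
\end{equation}

\begin{proof}[Proof of the Necessary condition]
Let $E=\lambda_r+N^{-1/2}$. By \eqref{eq:TW}, a.a.s.\ $\Q<E$, and hence $Y_S^\top(E-\Q_0)^{-1}Y_S\le1$. Let $a$ be an $\mathcal H$-measurable top unit eigenvector of $Y_S^\top\Pi Y_S$. Given $\mathcal H$, the matrix $\Q_0$ has population $\frac nN\Sigma_0$, whose parameters are within $N^{-c}$ of those of $\Sigma$. Apply Lemma \ref{lem:local} to $\Q_0$ in the direction $Y_Sa$, with $\eta=\chi^2$ and $\chi=N^{-c'}$ for a small $c'>0$. Since $(E-\Q_0)^{-1}\ge-\Re(\Q_0-E-i\eta)^{-1}$, we obtain
\[
1\ge a^\top Y_S^\top(E-\Q_0)^{-1}Y_Sa\ge\lambda_r^{-1}\|Y_S^\top\Pi Y_S\|-o_P(1).
\]
Lemma \ref{lem:gram} now shows first that $\|B\|\le C$ a.a.s., and then that
\begin{equation}\label{eq:weak}
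s\|B^\top\Pi B\|\le1+o_P(1).
\end{equation}
This says $sBB^\top\le(1+o_P(1))(1-s\Sigma)$, which proves the norm bound.

Next we check \eqref{eq:crit} for $\vartheta=\vartheta_0$. By \eqref{eq:S} and Lemma \ref{lem:large}(ii), there is a constant $z_0>0$ such that a.a.s.\ the columns of $\Pi^{1/2}B$ with $Z_\mu\le z_0$ form a matrix of norm at most $s^{-1/2}/4$. Take a unit vector $a\in\mathbb R^S$, and let $a'$ be its restriction to $\{Z_\mu>z_0\}$. If $\|a'\|\le1/4$, then $\|\Pi^{1/2}B_Sa\|\le s^{-1/2}(1/2+o_P(1))$. Otherwise $\vartheta_0\sum_\mu Z_\mu a_\mu^2\ge\vartheta_0z_0/16$, and we use \eqref{eq:weak}. This proves \eqref{eq:crit}.

Suppose now that $\Delta\ge cN^{-2/3}$ along a subsequence, so that $\Delta\asymp\Delta_*$ there. Take $E=\lambda_r$ and $\vartheta=\vartheta_0$. By \eqref{eq:total}, a.a.s.\ $\lambda_*\ge\lambda_r+c'\Delta$. In either case of Theorem \ref{thm:light}, \eqref{eq:absorb} gives
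\[
\PP(\lambda_1\le\lambda_r)\le F_1(-c'')+o(1)
\]
along the subsequence. Since $F_1$ is strictly increasing, this contradicts \eqref{eq:TW}.
\end{proof}

\begin{proof}[Proof of the Sufficient condition]
The hypothesis gives $sBB^\top\le\Pi^{-1}-c\le(1-c)\Pi^{-1}$ a.a.s. Hence \eqref{eq:crit} holds with $\vartheta=0$. Let $E=\lambda_r+x\gamma^{-1}N^{-2/3}$. Since $\Delta=o(N^{-2/3})$, \eqref{eq:total} shows that $\lambda_*=\lambda_r+o_P(N^{-2/3})$ and that case (a) of Theorem \ref{thm:light} applies. By the equivalence in \eqref{eq:absorb}, $\PP(\lambda_1\le E\mid\mathcal H)\to F_1(x)$ in probability. Taking expectations gives \eqref{eq:TW}.
\end{proof}

For the rest of this section, $\Sigma=TT^*$ again.

\begin{proof}[Proof of Theorem \ref{thm:all}]
The parameter $s_\rho$ of the $\rho$-subsample solves
\[
\Tr\big[s_\rho\Sigma(1-s_\rho\Sigma)^{-1}\big]^2=\lfloor\rho N\rfloor.
\]
Hence $s_\rho\le s$, so every subsample is regular. The same equation gives $s_\rho\ge c\sqrt\rho$ with $c$ independent of $\rho$. Passing to a subsample multiplies $\theta_j$ by $N/\lfloor\rho N\rfloor$, which preserves \eqref{eq:A} and \eqref{eq:B}. Sufficiency thus follows from Lemma \ref{lem:large}(ii) and Theorem \ref{thm:main}.

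Conversely, Theorem \ref{thm:main} gives \eqref{eq:B}. It also shows that the matrix $B$ of the $\rho$-subsample has squared norm at most $2/s_\rho\le C\rho^{-1/2}$ a.a.s. By Lemma \ref{lem:large}(i), $N\sum_j\PP(\theta_j>9C\sqrt\rho)\to0$. As $\rho$ is arbitrary, \eqref{eq:A} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Put $\mathcal T(u)=\sum_j\PP(\theta_j>u)$. Then $\mathcal T(u)\le C/u$ and $\Delta=\int_0^12u\mathcal T(u)\,du$.

(a) Let $a=1+1/\beta\in(1,2]$. Then $\sum_j(\ell_j/N)^a\le\av\Sigma\max_j(\ell_j/N)^{1/\beta}\le C/N$. Under \eqref{eq:beta}, Assumption \ref{as:X} holds, $\mathcal T(u)\le Cu^{-a}/N$ for all $u>0$, and $\mathcal T(u)=o(1/N)$ for fixed $u$. So \eqref{eq:A} holds, $\Delta\le CN^{-1}\log N$, and \eqref{eq:center} is $O(1/N)$. Theorem \ref{thm:all} gives \eqref{eq:TW2}.

Conversely, suppose that $\lambda_1<x$ a.a.s.\ for some $x$. Lemma \ref{lem:large}(i) needs only two moments, and gives $\mathcal T(K)=o(1/N)$ for some $K$. The indices with $\ell_j<c'N^{1-\beta}$ contribute at most $c'\av\Sigma N^{2-\beta}$ to $\sum\ell_j^2$. So for small $c'$, at least $c''N^\beta$ indices have $\ell_j\ge c'N^{1-\beta}$. Hence $N^{1+\beta}\PP(q^2>KN^\beta/c')\to0$, and \eqref{eq:beta} follows by monotonicity.

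(b) Since $N/\ell_j\ge\tau N$, regular variation gives $\mathcal T(u)\asymp\mathcal T(1)$ for fixed $u$. So necessity follows from Lemma \ref{lem:large}(i), and $\mathcal T(1)=o(1/N)$ implies \eqref{eq:A}. For sufficiency, the case $\alpha>4$ is covered by (a) with $\beta=1$. If $\alpha\le4$, Potter's bounds give $\mathcal T(u)\le Cu^{-2.1}/N$ for $N^{-3/4}\le u\le1$, and $\mathcal T(u)\le Cu^{-1-c}/N$ for $u\ge1$. Thus $\Delta=O(N^{-3/4})$ and \eqref{eq:center} is $O(1/N)$. Theorem \ref{thm:all} applies again.
\end{proof}

\section{Proof of Lemma \ref{lem:gram} and Lemma \ref{lem:shift}}\label{sec:heavy}

\begin{proof}[Proof of Lemma \ref{lem:gram}]
Realize $\xi_{j\mu}$ as $(1-c_{j\mu})\xi^s_{j\mu}+c_{j\mu}\xi^l_{j\mu}$ with independent ingredients. Here $c_{j\mu}$ is Bernoulli, and $\xi^s_{j\mu}$ and $\xi^l_{j\mu}$ have the law of $\xi_{j\mu}$ conditioned on $\xi_{j\mu}^2\le\theta_0$ and on $\xi_{j\mu}^2>\theta_0$, respectively. Let $Y^s=\sum\xi^s_{j\mu}\bt_je_\mu^\top$. It is independent of $(S,B)$.

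We use the matrix Bernstein inequality \cite{Tr}. For independent centered matrices $W_i$ of dimensions $O(N)$, with $\|W_i\|\le R$ and $\|\sum\E W_iW_i^\top\|,\|\sum\E W_i^\top W_i\|\le\sigma^2$, it gives $\E\|\sum W_i\|\le C(\sigma+R)\log N$.

A.a.s., $Y-Y^s-B=\sum\varrho_{j\mu}\bt_je_\mu^\top$ with independent $\varrho_{j\mu}$ that vanish unless $c_{j\mu}=1$. They satisfy $|\varrho_{j\mu}|\le2(\log N)^{-3/2}$ and, by \eqref{eq:tail}, $\E\varrho_{j\mu}^2\le N^{-1-c}\ell_j$. By the Cauchy-Schwarz inequality and \eqref{eq:p}, the mean of this matrix has norm at most $N^{-c}$. Bernstein's inequality then gives $\|Y-Y^s-B\|=o_P(1)$.

For a deterministic matrix $L$ with $O(N)$ rows and a deterministic set $I$ of columns, it also gives
\begin{equation}\label{eq:bern}
\E\|LY^s_I\|\le C\log N\Big(\|L\|\sqrt{|I|/N}+\|L\|_{HS}/\sqrt N+\|L\|\sqrt{\theta_0}\Big).
\end{equation}
The mean of $LY_I^s$ is covered by the first term. Condition on $(S,B)$ with $|S|\le N^{1-c}$. Taking $L=B_S^\top\Pi$, which has rank at most $|S|$, we get $\|B_S^\top\Pi Y^s_S\|=o_P(1)\|B\|$.

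The off-diagonal part of $(Y_S^s)^\top\Pi Y^s_S$ is four times the average of its blocks $I\times(S\setminus I)$ over all $I\subset S$. Apply \eqref{eq:bern} with $L=(Y^s_I)^\top\Pi$, and then with $L=1$. This shows that each block has expected norm at most $N^{-c}$. By Lemma \ref{lem:quad}(ii), the diagonal entries are uniformly $\av{\Sigma\Pi}+o_P(1)$, and $\av{\Sigma\Pi}=\lambda_r-s^{-1}$. In particular $\|Y_S^s\|\le C$ a.a.s., and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $\Omega$ be the event on which \eqref{eq:S} and $D-s\Sigma\ge c_1$ hold. On $\Omega$ we have $s\|\tilde\Sigma\|\le1-c_1/2$. Also $\|\tilde\Sigma-\Sigma\|_{tr}=o(N)$, since $1-D$ has rank $o(N)$. Lemma \ref{lem:edge} gives the regularity of $(\tilde\Sigma,n)$ and $\tilde\gamma=\gamma+o(1)$. Let $\tilde\phi$ be the function $\phi$ of this pair.

Fix $t\in\mathbb R$. Put $u=s+t\sqrt{\Delta_*}$ and $H_0=(1-u\Sigma)^{-1}$, and define $\tilde u$ by
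\[
\tilde u^{-1}+\av{\Sigma_0H_0}=\phi(u).
\]
Then $\tilde u=u+o(1)$ and $d\tilde u/du=1+o(1)$. We shall prove, with $c,C$ independent of $t$, that
\begin{equation}\label{eq:goal}
c\Delta_2-o_P(\Delta_*)\le\tilde\phi(\tilde u)-\phi(u)\le C\Delta+o_P(\Delta_*).
\end{equation}
This implies the lemma. The upper bound on $\tilde\lambda_r$ is the case $t=0$. For the lower bound, note that $\phi(u)-\lambda_r\asymp t^2\Delta_*$. By convexity and \eqref{eq:goal}, the minimizer of $\tilde\phi$ a.a.s.\ corresponds to some $|t|\le t_0$, for a large constant $t_0$. Apply \eqref{eq:goal} on a grid of mesh $\varepsilon$ in $[-t_0,t_0]$. As $\tilde\phi''\le C$ there, we get $\tilde\lambda_r\ge\lambda_r+c\Delta_2-C\varepsilon^2\Delta_*-o_P(\Delta_*)$, and $\varepsilon$ is arbitrary.

\emph{Step 1: revealing the columns.} Define $H_k$ by
\[
H_k^{-1}=1-\Big(1-\frac kN\Big)u\Sigma-\sum_{\mu\le k}\Big[h_\mu\frac{y_\mu y_\mu^\top}{E+\vartheta Z_\mu}+(1-h_\mu)\frac{\tilde u\Sigma_0}N\Big],
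\]
and put $e_k(W)=\av{W(H_k-H_0)}$ for $W\in\{\Sigma_0,\Sigma_1\}$. On $\Omega$ we have $c_1/2\le H_k^{-1}\le1$ for all $k$, and
\[
\tilde\phi(\tilde u)=\tilde u^{-1}+\av{\Sigma_0H_N}=\phi(u)+e_N(\Sigma_0).
\]
Let $k_*$ be the first $k$ at which one of the bounds
\begin{equation}\label{eq:stop}
H_k^{-1}\ge c_1/2,\qquad|e_k(\Sigma_0)|\le\Delta_*^{3/4},\qquad|e_k(\Sigma_1)|\le\Delta_*
\end{equation}
fails, with $k_*=N$ if there is none.

Consider a step $k\le k_*$. We drop the column index $k$, and $\E$ now means expectation over this column. Put $H=H_{k-1}$, $P=HWH\ge0$, and
\[
\hat L=h\,y^\top Ly+(1-h)\av{\Sigma_0L},\qquad g=h(y^\top Hy-\vartheta Z)+(1-h)(E-\tilde u^{-1}).
\]
Thus $\hat L$ is the conditional expectation of $y^\top Ly$ given $h$ and the $h\xi_j$, and $\E\hat L=\av{\Sigma L}$. On $\Omega$, the Sherman-Morrison formula gives $-C_0\le g\le E-c_2$ for a constant $c_2>0$. Expanding to first order in the terms $\Sigma/N$ and $\Sigma_0/N$, it also gives
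\begin{equation}\label{eq:incr}
\Tr W(H_k-H_{k-1})=\frac{\hat P}{E-g}-u\,\E\hat P+O(\|W\|/N).
\end{equation}
Decrease $c_2$ so that $c_2<1/(2s)$. Let $f(g)=1/(E-g)$ on $[-C_0,E-c_2]$, and continue $f$ to a $C^2$ function on $\mathbb R$ that is quadratic on each side. Then $c_0\le f''\le C$, where $c_0=2(E+C_0)^{-3}$ depends on neither $c_1$ nor $\vartheta$. Set
\[
I_k=\hat Pf(g)-u\,\E\hat P,\qquad x=g-E+u^{-1}.
\]
On $\Omega$, $I_k$ is the main term of \eqref{eq:incr}. By the definition of $\tilde u$,
\[
x=\hat H-\E\hat H-\vartheta Z+e_{k-1}(\Sigma_1)+h(\phi(u)-E)+(h-p)e_{k-1}(\Sigma_0).
\]
Since $\phi(u)-E=O(\Delta_*)$ and $p\to0$, it follows that
\begin{equation}\label{eq:x}
x=\hat H-\E\hat H-\vartheta Z+O(\Delta_*^{3/4}),\qquad\E x=-\vartheta\Delta_2+e_{k-1}(\Sigma_1)+o(\Delta_*).
\end{equation}

\emph{Step 2: the upper bound.} By Jensen's inequality, Lemma \ref{lem:quad}(i), and Rosenthal's inequality for $Z$, we have for $m\ge2$
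\begin{equation}\label{eq:mom}
\E|\hat P-\E\hat P|^m\le C_m\|W\|^m(\Delta+N^{-1}),\qquad\E|x|^m\le C_m\Delta+o(\Delta_*).
\end{equation}
Taylor's formula at $E-u^{-1}$ gives $f(g)=u+u^2x+\frac12f''(g')x^2$ for some $g'$. Hence
\begin{equation}\label{eq:drift}
\E I_k=u^2\,\E\hat P\,\E x+u^2\Cov(\hat P,x)+\tfrac12\E[\hat Pf''(g')x^2].
\end{equation}
By \eqref{eq:x}, \eqref{eq:mom} and H\"older's inequality,
\[
|\E I_k|\le C\|W\|\big(\Delta+|e_{k-1}(\Sigma_1)|+o(\Delta_*)\big),\qquad\E I_k^2\le C\|W\|^2\Delta_*.
\]
Since $\sqrt{\Delta_*/N}=o(\Delta_*)$, Doob's inequality shows that on $\Omega$,
\begin{equation}\label{eq:doob}
\max_{k\le k_*}\Big|e_k(W)-\frac1N\sum_{l\le k}\E I_l\Big|=\|W\|\,o_P(\Delta_*).
\end{equation}
Recall that $\|\Sigma_1\|\to0$. We get $\max_{k\le k_*}|e_k(\Sigma_1)|=o_P(\Delta_*)$, and then $\max_{k\le k_*}|e_k(\Sigma_0)|\le C\Delta+o_P(\Delta_*)$. So a.a.s.\ \eqref{eq:stop} never fails, and the upper bound in \eqref{eq:goal} follows.

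\emph{Step 3: the lower bound.} Let $W=\Sigma_0$. Write $\approx$ for equality up to an error whose second moment is $o(\Delta_*)$. We claim that for $\|L\|\le C$,
\begin{equation}\label{eq:approx}
\hat L-\E\hat L\approx\sum_jL_{jj}(\nu_j-\E\nu_j).
\end{equation}
Lemma \ref{lem:quad}(i) and $\sum_j(\E\xi_j^2)^2\le C/N$ give $y^\top Ly-\E y^\top Ly\approx\sum_jL_{jj}(\xi_j^2-\E\xi_j^2)$. Let $U$ be the centered version of $\sum_jL_{jj}(\xi_j^2-\nu_j)$. Its conditional expectation is $hU-(1-h)\E[hU]/(1-p)$. By independence, the second moment of this variable is at most
\[
2\E[hU^2]\le2\sum_j\E[U^2;\nu_j>0]\le C(\Delta_1+N^{-2})\sum_j\PP(\nu_j>0)=o(\Delta_*).
\]
This proves \eqref{eq:approx}.

By \eqref{eq:x} and \eqref{eq:approx}, $x\approx\sum_j(\nu_j'-\E\nu_j')$ with $\nu_j'=H_{jj}\nu_j-\vartheta\nu_j^2$. Take $\vartheta_0\le1/(2K)$. Since $H_{jj}\ge1$ and $\nu_j\le K$, the variable $\nu_j'$ is a nondecreasing function of $\nu_j$, and $\nu_j'\ge\nu_j/2$. Hence
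\[
\Cov(\nu_j,\nu_j')\ge0,\qquad\Var\nu_j'\ge\PP(\nu_j=0)\,\E\nu_j'^2\ge\E\nu_j^2/5.
\]
As $P_{jj}\ge0$, we obtain
\[
\Cov(\hat P,x)\ge-o(\Delta_*),\qquad\E x^2\ge\Delta_2/5-o(\Delta_*).
\]
Next, $H\ge1$ gives $\E\hat P=\av{(\Sigma H)^2}+o(1)\ge c$. Since $\sum_j\E\nu_j\le\Delta_2/\theta_0\to0$, \eqref{eq:approx} and Chebyshev's inequality give $\PP(\hat P<\E\hat P/2)=o(\Delta_*)$. Using \eqref{eq:mom} with $m=4$, we deduce $\E[\hat Px^2]\ge\frac12\E\hat P\,\E x^2-o(\Delta_*)$. Inserting these bounds in \eqref{eq:drift} yields
\[
\E I_k\ge\Big(\frac{c_0}{20}-u^2\vartheta\Big)\Delta_2\,\E\hat P-C|e_{k-1}(\Sigma_1)|-o(\Delta_*).
\]
Choose $\vartheta_0$ so small that $u^2\vartheta_0\le c_0/40$ for large $N$. This choice does not depend on $c_1$. Now \eqref{eq:doob} gives the lower bound in \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:light}}\label{sec:comp}

We return to the notation \eqref{eq:y} and \eqref{eq:defA}. Put $\chi=\psi^{1-\epsilon}$ and $\eta=\psi^{2+5\epsilon}$, and let $|E-\lambda_r|\le\chi^2$. Define
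\[
\Theta(x)=\frac6\pi\int_{-\infty}^x\frac{dt}{(1+t^2)(4+t^2)},\qquad\X=\Tr\Theta\Big(\eta^{-1}\Big(\sum_{\mu\le N}y_\mu y_\mu^\top-E\Big)\Big).
\]
The function $\Theta$ increases from $0$ to $1$, with $\Theta(0)=1/2$ and $\Theta(x)\le C|x|^{-3}$ for $x<0$. Let $\X'$ be the same quantity for $N$ independent copies of the Gaussian vector $y'$. In this section, constants multiplying $\epsilon$ in an exponent are absolute.

\begin{lem}[Green function comparison]\label{lem:comp}
If $F$ and its first four derivatives are bounded and $J\ge1$, then
\[
|\E F(\X/J)-\E F(\X'/J)|\le CNJ^{-1}\psi^{10/3-C\epsilon}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:light}]
Let $l=\psi^{2+\epsilon}$. On the event $\{\lambda_1\le E-l\}$,
\[
\X\le\frac{C\eta}l\sum_i\frac{\eta^2}{(\lambda_i-E)^2+\eta^2}\le\frac{C\eta}l\,\chi^2\Im\Tr G(E+i\chi^2).
\]
By Lemma \ref{lem:local}, the right side is $\prec N\psi^{3+\epsilon}$. The same holds for $\X'$. Take a smooth $F$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$.

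In case (a), take $J=1$. Here $N\le\psi^{-3-3\epsilon/4}$, so $N\psi^{3+\epsilon}\le\psi^{\epsilon/4}$. For small $\epsilon$, the error in Lemma \ref{lem:comp} tends to zero. In both ensembles,
\[
\PP(\lambda_1\le E-l)-o(1)\le\E F(\X)\le\PP(\lambda_1\le E).
\]
We have $l=o(N^{-2/3})$, and every $E=\lambda_*+O(N^{-2/3})$ is admissible. So (a) follows from Lemma \ref{lem:gauss}(i) for $\Sigma+A$, together with Lemma \ref{lem:edge} and the continuity of $F_1$.

In case (b), take $J=N\psi^{3+\epsilon/2}\ge1$ and $E=\lambda_*-\psi^{2+\epsilon/4}$. By Lemma \ref{lem:gauss}(ii), a.a.s.\ $\X'\ge cN\psi^{3+3\epsilon/8}\ge J$. Hence, for small $\epsilon$,
\[
\PP(\lambda_1\le E-l)\le\E F(\X/J)+o(1)=\E F(\X'/J)+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
We replace the columns one at a time. Write $U\lesssim a$, or $U=\mathcal O(a)$, for $U\prec\psi^{-C\epsilon}a$. We use $N^{-1}\le\psi^3$ throughout.

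Fix a column. For $a=1,2$, let $G_a$ be the resolvent of the other $N-1$ columns at $z_a=E+ia\eta$, and put $\mathsf G_a=s\lambda_rG_a$. Lemma \ref{lem:local} and the identity $\|G_aw\|^2=\Im(G_a)_{ww}/(a\eta)$ give
\begin{equation}\label{eq:apri}
(\mathsf G_a)_{jj}=-\omega_j+\mathcal O(\psi^{1/3}),\quad(\mathsf G_a)_{ww}\lesssim1,\quad\Im(\mathsf G_a)_{ww}\lesssim\psi,\quad\|\mathsf G_aw\|^2\lesssim\psi^{-1},\quad\|\mathsf G_a\|\lesssim\psi^{-2}.
\end{equation}
Define real $\alpha_a,\beta_a$ by $\alpha_a+i\beta_a=s\lambda_r(1+y^\top G_ay)-1$, and likewise for $y'$. By Lemmas \ref{lem:local} and \ref{lem:quad}(ii), $\alpha_a,\beta_a\lesssim\psi$ in both cases.

We have $\pi\Theta((\lambda-E)/\eta)=2\arg(\lambda-z_1)-\arg(\lambda-z_2)+\pi$. By the determinant formula for a rank one update, adding the column increases $\X$ by
\[
\pi^{-1}\big[2\arg(1+\alpha_1+i\beta_1)-\arg(1+\alpha_2+i\beta_2)\big],
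\]
with arguments in $[0,\pi)$. Moreover,
\[
\arg(1+\alpha+i\beta)=\beta(1-\alpha+\alpha^2)-\beta^3/3+O(\alpha^4+\beta^4).
\]
By Taylor's formula, $J$ times the increment of $F(\X/J)$ is, up to $\mathcal O(\psi^4)$, a linear combination of
\begin{equation}\label{eq:poly}
\beta_a(1-\alpha_a+\alpha_a^2)\quad\text{and monomials of degree at most $3$ with at least two factors }\beta.
\end{equation}
The coefficients are bounded and depend only on the other columns. We condition on those columns. Let $\partial$ denote the value of a conditional moment or cumulant for $y'$ minus its value for $y$. It suffices to show that $\partial\E$ of each expression in \eqref{eq:poly} is $\mathcal O(\psi^{10/3})$.

\emph{Means.} Put $\mathsf A=\sum_j\kappa_j\omega_j^2\le C\psi^2$ and $\mathsf B_a=\sum_j\kappa_j\omega_j\Im(\mathsf G_a)_{jj}\lesssim\psi^3$. By \eqref{eq:defA} and \eqref{eq:apri},
\begin{equation}\label{eq:c1}
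\partial\E\alpha_a=-\mathsf A+\mathcal O(\psi^{7/3}),\qquad\partial\E\beta_a=\mathsf B_a.
\end{equation}

\emph{Covariances.} Let $L,L',L''$ be real or imaginary parts of $\mathsf G_1,\mathsf G_2$, and put $\Sigma'=\Sigma+A$. For $y'$, the second and third cumulants of the corresponding quadratic forms are
\begin{equation}\label{eq:wick}
2N^{-2}\Tr(L\Sigma'L'\Sigma'),\qquad8N^{-3}\Tr(L\Sigma'L'\Sigma'L''\Sigma').
\end{equation}
The matrix $\Sigma'-N\sum_jv_j\bt_j\bt_j^\top=A+N\mathbf m\mathbf m^\top$ is deterministic and nonnegative, with trace $O(N\psi^2)$. By \eqref{eq:apri}, replacing $\Sigma'$ by $N\sum_jv_j\bt_j\bt_j^\top$ therefore changes \eqref{eq:wick} by $\mathcal O(\psi^4)$.

For $y$, Lemma \ref{lem:quad}(ii) gives $\mathsf l,\mathsf d,\mathsf o\lesssim\psi$ and $\E\mathsf l^2\lesssim\psi^5$. So the terms $\mathsf l$ contribute $\mathcal O(\psi^{7/2})$ to the second and third cumulants. The rest of the covariance is
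\[
2\sum_{j,k}v_jv_kL_{jk}L'_{jk}+\sum_j(\kappa_j-3v_j^2)L_{jj}L'_{jj}.
\]
Since $\sum_jv_j^2\le C\psi^3$, we obtain
\begin{equation}\label{eq:c2}
\partial\Var\alpha_a=-\mathsf A+\mathcal O(\psi^{7/3}),\quad\partial\Cov(\alpha_b,\beta_a)=\mathsf B_a+\mathcal O(\psi^{10/3}),\quad\partial\Cov(\beta_a,\beta_b)=\mathcal O(\psi^{10/3}).
\end{equation}

\emph{Third cumulants.} We claim that $\partial$ of each third cumulant involving a $\beta$ is $\mathcal O(\psi^{10/3})$. Let $L$ be an imaginary part. Then $\mathsf d_L\lesssim\psi^2$, so the terms containing $\mathsf d_L$ are $\mathcal O(\psi^4)$. Three types of terms remain. Put $b_j=\E\xi_j^3$. Since $b_j^2\le v_j\kappa_j$, the Cauchy-Schwarz inequality and \eqref{eq:frame} give
\begin{equation}\label{eq:b}
\sum_j|b_j|\le C\psi,\qquad\sum_jb_j^2\le C\psi^2/N,\qquad\sum_j|b_j||\bt_j^\top a|\le C\psi N^{-1/2}\|a\|.
\end{equation}
Also $\sum_kv_k|L'_{jk}|^2\lesssim\psi^2$, and the same holds for $L$ and $L''$. The first type is
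\[
\E\,\mathsf o_L\mathsf o_{L'}\mathsf d_{L''}=4\sum_{j\ne k}(\kappa_j-v_j^2)v_kL_{jk}L'_{jk}L''_{jj}\lesssim\psi^4.
\]
The second type is
\[
\E\,\mathsf o_L\mathsf d_{L'}\mathsf d_{L''}=2\sum_{j\ne k}b_jb_kL_{jk}L'_{jj}L''_{kk}.
\]
As $L_{jk}\lesssim\psi$, we may replace $L'_{jj}$ and $L''_{kk}$ by their deterministic approximations from \eqref{eq:apri}, at a cost $\mathcal O(\psi^{10/3})$. By \eqref{eq:b}, we may also restore the terms $j=k$. What remains is $L$ evaluated on two deterministic vectors of length $O(\psi N^{-1/2})$, which is $\mathcal O(\psi^6)$. The third type is
\[
\E\,\mathsf o_L\mathsf o_{L'}\mathsf o_{L''}=8\sum_{i,j,k\text{ distinct}}v_iv_jv_kL_{ij}L'_{jk}L''_{ki}+4\sum_{j\ne k}b_jb_kL_{jk}L'_{jk}L''_{jk}.
\]
In the last sum, $L_{jk}\lesssim\psi$. The Cauchy-Schwarz inequality in $k$ bounds this sum by
\[
\sum_j|b_j|\Big(\sum_k\kappa_k|L_{jk}L''_{jk}|^2\Big)^{1/2}\Big(\sum_kv_k|L'_{jk}|^2\Big)^{1/2}\lesssim\psi^4.
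\]
Allowing equal indices in the first sum costs $\mathcal O(\psi^2/N)$, and the result agrees with \eqref{eq:wick} up to $\mathcal O(\psi^4)$. This proves the claim.

\emph{Conclusion.} Express moments through cumulants, and use \eqref{eq:c1}, \eqref{eq:c2} and the claim. For each monomial with at least two factors $\beta$, we get $\partial\E=\mathcal O(\psi^{10/3})$. Up to the same error,
\[
\partial\E\beta_a=\mathsf B_a,\qquad\partial\E[\alpha_a\beta_a]=\mathsf B_a-\mathsf A\,\E\beta_a,\qquad\partial\E[\alpha_a^2\beta_a]=-\mathsf A\,\E\beta_a.
\]
These three contributions cancel in $\beta_a(1-\alpha_a+\alpha_a^2)$. Summing over the $N$ columns proves the lemma.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:local}}\label{sec:app}

\subsection{Basic tools}

Let $z=\lambda_r+i\chi^2$. Since $\phi$ is analytic near $s$, the equation $\phi(s_z)=z$ has a solution $s_z=s-e^{i\pi/4}\gamma^{3/2}\chi+O(\chi^2)$. Put $v=zs_z$. Then $v=s\lambda_r+O(\chi)$ and $-\Im v\asymp\chi$. For $0\le k\le N$, let
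\[
G_k=\Big(\sum_{\mu\le k}y_\mu y_\mu^\top+\Big(1-\frac kN\Big)v\Sigma-z\Big)^{-1},
\]
and let $R_k$ be the same matrix with the term $y_ky_k^\top$ omitted. The choice of $v$ gives
\begin{equation}\label{eq:G0}
\|G_0+\lambda_r^{-1}\Pi\|\le C\chi,\qquad1+\av{\Sigma G_0}=1/v.
\end{equation}
Put $\mathcal I_k=\chi^2+(1-k/N)|\Im v|\Sigma$. For a small constant $c$ and $r_k=1-k/N+c\chi$, we have $\mathcal I_k\ge|\Im v|r_k\Sigma$. Each $G\in\{G_k,R_k\}$ satisfies $\Im G=G\mathcal I_k\bar G$ and $\|\mathcal I_k^{1/2}G\mathcal I_k^{1/2}\|\le1$. Hence
\begin{equation}\label{eq:ward}
\|\Sigma^{1/2}Gw\|^2\le\frac{\Im G_{ww}}{|\Im v|r_k},\qquad\|\Sigma^{1/2}G\Sigma^{1/2}\|\le\frac C{\chi r_k}.
\end{equation}

We also need a continuity estimate. Let $G$ and $G'$ be complex symmetric, with $-\Im G^{-1}=\mathcal I>0$ and $-\Im G'^{-1}\ge\mathcal I/\Gamma$ for some $\Gamma\ge1$. Suppose that $\mathcal E=G^{-1}-G'^{-1}$ satisfies $\|\mathcal I^{-1/2}\mathcal E\mathcal I^{-1/2}\|\le C$. Then the identity $G'-G=G\mathcal EG+G\mathcal EG'\mathcal EG$ gives
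\begin{equation}\label{eq:cont}
|G'_{ww}-G_{ww}|\le C\Gamma\Im G_{ww}.
\end{equation}

Finally, define
\[
d_k=\av{\Sigma(G_k-G_0)},\qquad\zeta_k=y_k^\top R_ky_k-\av{\Sigma G_0},\qquad V_k=\frac1{1+y_k^\top R_ky_k}=1-y_k^\top G_ky_k.
\]
By \eqref{eq:G0}, $V_k=v-vV_k\zeta_k=v-v^2\zeta_k+v^2V_k\zeta_k^2$. The resolvent identities give
\begin{equation}\label{eq:step}
G_k-G_{k-1}=\frac vNR_k\Sigma R_k-V_kR_ky_ky_k^\top R_k-\frac{v^2}{N^2}R_k\Sigma G_{k-1}\Sigma R_k.
\end{equation}

\subsection{Proof of the local law}

We shall prove that, uniformly in $k$ and $w$,
\begin{equation}\label{eq:C}
d_k\prec\psi,\qquad(G_k-G_0)_{ww}\prec\psi^{1/3},\qquad\Im(G_k)_{ww}\prec\chi.
\end{equation}
The lemma follows from \eqref{eq:C}, \eqref{eq:G0} and \eqref{eq:cont}. Indeed, we pass from $G_{N-1}$ to $R_N$ with $\Gamma=2$, and from $z$ to $E+i\eta$ with $\Gamma=\chi^2/\eta$.

Let $\Lambda=N^{12\varepsilon}$, where $\varepsilon>0$ is small in terms of the constant $c$ in the lemma. We first derive \eqref{eq:C} from the weaker bounds
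\begin{equation}\label{eq:H}
(G_k)_{ww}\prec\Lambda,\qquad\Im(G_k)_{ww}\prec\Lambda\chi,\qquad V_k\prec\Lambda.
\end{equation}
In this appendix, $U\lesssim a$ and $U=\mathcal O(a)$ mean $U\prec\Lambda^Ca$ with an absolute $C$, and $\E_k$ is expectation over $y_k$. We repeatedly use $N^{-1}\le\psi^3$ and $r_k\ge c\chi\ge c\psi$. By \eqref{eq:cont}, the first two bounds in \eqref{eq:H} also hold for $R_k$. Then \eqref{eq:ward} gives $\|\Sigma^{1/2}R_kw\|^2\lesssim1/r_k$.

\emph{Step 1: the trace.} We have $\av{\Sigma(R_k-G_{k-1})}\lesssim1/(Nr_k)\le C\psi^2$ and $\av{AR_k}\lesssim\psi^2$. Together with Lemma \ref{lem:quad}(ii), this gives
\begin{equation}\label{eq:zeta}
\E_k\zeta_k=d_{k-1}+\mathcal O(\psi^2),\qquad\zeta_k-\E_k\zeta_k\lesssim\psi.
\end{equation}
Let $P=R_k\Sigma R_k$, $\beta_k=\av{\Sigma P}$ and $\pi_k=y_k^\top Py_k-\E_ky_k^\top Py_k$. By \eqref{eq:ward}, $P_{ww}\lesssim1/r_k$ and $\|\Sigma^{1/2}Pw\|\lesssim\chi^{-1}r_k^{-3/2}$. So $\E_ky_k^\top Py_k=\beta_k+\mathcal O(\psi^2/r_k)$, and Lemma \ref{lem:quad}(ii) gives
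\[
\pi_k\lesssim\varpi_k:=\frac\psi{r_k}+\frac1{\sqrt N\chi r_k^{3/2}}\le\frac C{r_k},\qquad\E_k[\zeta_k\pi_k]\lesssim\frac{\psi^2}{r_k}+\frac1{N\chi r_k^2}.
\]
For the last bound, apply the Cauchy-Schwarz inequality separately to the parts $\mathsf l+\mathsf d$ and to the parts $\mathsf o$, which are uncorrelated. Multiplying \eqref{eq:step} by $\Sigma$ and taking the trace, we obtain
\[
N(d_k-d_{k-1})=v^2\beta_kd_{k-1}+\mathfrak m_k+|d_{k-1}|^2\mathcal O\Big(\frac1{r_k}\Big)+\mathcal O\Big(\frac{\psi^2}{r_k}+\frac1{N\chi r_k^2}\Big).
\]
Here $\mathfrak m_k=(1-\E_k)(v^2\beta_k\zeta_k-v\pi_k+v^2\zeta_k\pi_k)\lesssim\varpi_k$ is a martingale difference. By Burkholder's inequality,
\[
\frac1N\sum_{l\le k}\mathfrak m_l\lesssim\frac\psi{\sqrt{Nr_k}}+\frac1{N\chi r_k}\le\frac{C\psi^2}{r_k}.
\]
The sum of the last error terms obeys the same bound, up to a logarithm.

The coefficient $v^2\beta_k$ must be estimated without loss. By \eqref{eq:ward} and $\Im\av{\Sigma G_0}=|\Im v|/|v|^2$,
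\[
|v^2\beta_k|\le\frac{|v|^2\Im\av{\Sigma R_k}}{|\Im v|r_k}\le\frac1{r_k}\Big(1+\frac{C|d_{k-1}|+\mathcal O(\psi^2)}\chi\Big).
\]
Thus, with probability $1-O(N^{-D})$ for every $D$, we have for all $k$
\[
|d_k|\le\frac{\Lambda^C\psi^2}{r_k}+\sum_{l\le k}\frac{1+\Lambda^C(|d_{l-1}|+\psi^2)/\chi}{Nr_l}\,|d_{l-1}|.
\]
Suppose that $|d_l|\le\psi$ for all $l<k$. Then the numerators are at most $1+N^{-c}$. Since
\[
\prod_{l<i\le k}\Big(1+\frac{1+N^{-c}}{Nr_i}\Big)\le\frac{Cr_l}{r_k},
\]
the discrete Gronwall inequality gives $|d_k|\le C\Lambda^C\psi^2(\log N)/r_k\le\psi$. By induction from $d_0=0$, we conclude that $d_k\prec\psi$. By \eqref{eq:zeta}, $V_k-v\lesssim\psi$.

\emph{Step 2: the entries.} Let $U_k=(w^\top R_ky_k)^2$. By \eqref{eq:step}, \eqref{eq:ward} and $A\le C\psi\Sigma$,
\[
(G_k-G_{k-1})_{ww}=-v(U_k-\E_kU_k)+(v-V_k)U_k+\mathcal O\Big(\frac\psi{Nr_k}\Big).
\]
We have $\E_k|U_k|\lesssim1/(Nr_k)$ by \eqref{eq:frame}, and $U_k\lesssim\psi$ by Lemma \ref{lem:quad}(ii). Rosenthal's inequality for nonnegative adapted sequences gives $\sum_k|U_k|\lesssim1$. So the last two terms contribute $\mathcal O(\psi)$ in total.

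For the martingale term, $\sum_k|U_k|^2\lesssim\psi$ and $\sum_k(\E_k|U_k|)^2\lesssim\psi^2$. Burkholder's inequality bounds it by $\mathcal O(\psi^{1/2})$, which proves the second estimate in \eqref{eq:C}. For its imaginary part, apply Lemma \ref{lem:quad}(ii) to $\Im R_k$. This gives
\[
|\Im(vU_k)|\le C|U_k|^{1/2}\big(\chi|U_k|^{1/2}+|w^\top(\Im R_k)y_k|\big)=|U_k|^{1/2}\,\mathcal O(\psi^{1/2}\chi+\psi).
\]
By Burkholder's inequality again, $\Im(G_k-G_0)_{ww}\lesssim\psi^{1/2}\chi+\psi$. As $\chi\ge N^c\psi$, the third estimate in \eqref{eq:C} follows from \eqref{eq:G0} for small $\varepsilon$.

\emph{Step 3: the bootstrap.} For $\chi=N^{-4\varepsilon}$, the bounds \eqref{eq:H} follow from $\|G_k\|\le\chi^{-2}$ and $\|y_k\|^2\prec1$. Suppose now that \eqref{eq:C} holds at some $\chi'\le N^{-4\varepsilon}$, and let $\max\{N^{-\varepsilon}\chi',N^c\psi\}\le\chi\le\chi'$. Apply \eqref{eq:cont} with $\Gamma=CN^{2\varepsilon}$. It shows that passing from $\chi'$ to $\chi$ changes each $(G_k)_{ww}$ by an amount $\prec N^{2\varepsilon}\chi'$. This gives the first two bounds in \eqref{eq:H} at $\chi$, and also $d_k\prec N^{-\varepsilon}$.

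The proof of \eqref{eq:zeta} used only those two bounds, so $\zeta_k\prec N^{-\varepsilon}$. Since $V_k=v/(1+v\zeta_k)$ and $V_k\prec N$, we get $V_k\prec1$. Thus \eqref{eq:H}, and hence \eqref{eq:C}, holds at $\chi$. A bounded number of such steps reaches every $\chi$ in the lemma. \qed

\begin{thebibliography}{99}
\bibitem{BS} Z. Bai and H. Saranadasa. Effect of high dimension: by an example of a two sample problem. \emph{Statist. Sinica} 6 (1996).
\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou. Universality for the largest eigenvalue of sample covariance matrices with general population. \emph{Ann. Statist.} 43 (2015).
\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012).
\bibitem{CL} G. Chen and X. Lyu. Tracy-Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.
\bibitem{DY} X. Ding and F. Yang. A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. \emph{Ann. Appl. Probab.} 28 (2018). arXiv:1607.06873.
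\bibitem{EK} N. El Karoui. Tracy-Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices. \emph{Ann. Probab.} 35 (2007).
\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn. Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000.
\bibitem{HLS} J. Y. Hwang, J. O. Lee and K. Schnelli. Local law and Tracy-Widom limit for sparse sample covariance matrices. \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{J} I. M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29 (2001).
\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{LS} J. O. Lee and K. Schnelli. Tracy-Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. \emph{Ann. Appl. Probab.} 26 (2016).
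\bibitem{LY} J. O. Lee and J. Yin. A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} 163 (2014).
\bibitem{MFM} R. Ma, Z. Fan and T. Misiakiewicz. Tracy-Widom-Airy statistics at each spectral edge for sample covariance matrices with non-linear data. arXiv:2612.21535.
\bibitem{MM} R. Ma and T. Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
\bibitem{MYZ} Y. Ma, L. Yu and W. Zhou. Sample covariance matrices under quadratic-form concentration: an anisotropic local law and Tracy-Widom fluctuations at a random edge. arXiv:2612.24223.
\bibitem{PY} N. S. Pillai and J. Yin. Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24 (2014).
\bibitem{SW} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019).
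\bibitem{SV} N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} 41 (2013).
\bibitem{Tr} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8 (2015).
\bibitem{WQ} Z. Wang and B. Qin. Local law and outlier eigenvalues of spiked separable covariance matrices. arXiv:2608.29872.
\bibitem{Y} F. Yang. Edge universality of separable covariance matrices. \emph{Electron. J. Probab.} 24 (2019).
\end{thebibliography}

\end{document}
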